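\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\vv{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Invertibility with dependence inside the rows]{Invertibility of random matrices with arbitrary dependence inside the rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

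\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ rows in $\C^n$. We assume only that a row lies in any given hyperplane with probability at most $1-\vv$, and prove that for every fixed $l$
\[
\P(A\text{ is singular})\le \P(\text{the first $n-l$ rows are dependent})+o(1),
\]
uniformly over all such distributions. This is false over finite fields. For real rows whose one-dimensional marginals have bounded second moments and satisfy a small ball condition, we deduce that $s_n(A)$ is of order $n^{-1/2}$ as soon as the smallest singular value of the first $n-l$ rows is at least of that order. The proof uses the Sylvester--Gallai theorem in place of Littlewood--Offord theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a random vector $X$ in $\R^n$ or $\C^n$. Write $A_m$ for the $m\times n$ matrix with rows $X_1,\dots,X_m$, write $V_m$ for the span of these rows, and put $A=A_n$. The singular values of $A$ are denoted by $s_1(A)\ge\dots\ge s_n(A)$.

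When the coordinates of $X$ are independent, the small singular values are well understood. Koml\'os \cite{Komlos} proved that a Bernoulli matrix is invertible with probability $1-o(1)$. An exponential bound on the singularity probability was found in \cite{KKS}, the sharp exponent in \cite{Tikh}, and the exact asymptotics in \cite{HSW}. For sub-gaussian entries, Rudelson and Vershynin showed that $s_n(A)$ is of order $n^{-1/2}$ \cite{RVlower,RVupper}, and they obtained the corresponding lower bound for rectangular matrices \cite{RVrect}. Wei \cite{Wei} used the rectangular bound to prove that $s_{n+1-l}(A)$ is of order $l/\sqrt n$. Fernandez and Polavarapu \cite{FP} have extended this to entries with two moments.

Much less is known when the coordinates of $X$ are dependent. Koml\'os's argument shows where the difficulty lies. To see that the first $n-l$ rows are independent, it is enough to know that $X$ rarely falls in a \emph{fixed} subspace of large codimension, as in Odlyzko's lemma \cite{Odl}. For the last few rows this is of no use, because a fixed hyperplane may have probability $1/2$. One has to show that the \emph{random} hyperplane $V_{n-1}$ has small probability.

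The existing proofs of this fact that we know use special structure. One method is Littlewood--Offord theory. It needs independent coordinates or a substitute for them, such as the permutation invariance of rows with a prescribed sum \cite{Nguyen,FKS}. The other method is to assume that the marginals of $X$ have bounded densities, as they do for isotropic log-concave rows \cite{AGLPT,Tikh2,FLM}. For tall matrices no such structure is needed: Koltchinskii and Mendelson \cite{KM} bound the smallest singular value under a small ball condition at a single scale.

We show that the passage from $n-l$ rows to $n$ rows needs no such structure either. We measure degeneracy in the following way.

\begin{definition}
The subspace concentration function of $X$ is
$$
\phi(k)=\sup\{\P(X\in V):\ V\text{ a linear subspace},\ \codim V=k\},\quad 1\le k\le n.
$$
\end{definition}

\begin{assumption}\label{asm}
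$X$ is a random vector in $\C^n$ with $\phi(1)\le 1-\vv$, where $0<\vv\le1$.
\end{assumption}

\begin{remark}{\rm
No moment, density, symmetry or independence is required, and $\phi(k)$ need not decay with $k$. Some condition of this kind is necessary. If $X$ is gaussian in a hyperplane, then $A_{n-1}$ has full rank and $A$ is singular.}
\end{remark}

Our main result is the following.

\begin{theorem}{\rm (The rank is unlikely to stall at a given value)}\label{main}
Let $X$ satisfy Assumption \ref{asm}. Then for all $m\ge3$ and $0\le r<n$,
$$
\P(\rank A_m=\rank A_{m+1}=r)\le\omega(m):=C\vv^{-3/2}(\log\log m)^{-c},
$$
where $C,c>0$ are absolute constants.
\end{theorem}

The first consequence is Koml\'os's theorem for general rows.

\begin{corollary}{\rm (Invertibility)}\label{inv}
Let $X$ satisfy Assumption \ref{asm}, and let $n\ge6$ and $1\le l\le n/2$.
\begin{enumerate}
\item We have
\begin{align*}
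\P(A\text{ is singular})&\le\P(\rank A_{n-l}<n-l)+l\,\omega(n/2)\\
&\le\sum_{k>l}\phi(k)+l\,\omega(n/2).
\end{align*}
\item The expected fraction of rows of $A$ that are linear combinations of the other rows is at most $\phi(l)+l\,\omega(n/2)$.
\end{enumerate}
\end{corollary}

\begin{remark}{\rm
These statements depend on the characteristic of the field. The uniform distribution on $\mathbb F_2^n$ has $\phi(k)=2^{-k}$, and yet $A$ is singular over $\mathbb F_2$ with probability at least $1/2$.}
\end{remark}

\begin{remark}{\rm
Suppose that the coordinates of $X$ are $4$-wise independent uniform signs, and let $P$ be an orthogonal projection of rank $k$ in $\R^n$. Then $\|PX\|_2^2$ has mean $k$ and variance at most $2k$, so $\phi(k)\le2/(k+2)$. Under $8$-wise independence, the fourth moment gives $\phi(k)\le C/k^2$, and so $A$ is invertible with probability $1-o(1)$. A $4$-wise independent distribution can be supported on $O(n^2)$ points \cite{ABI}, and then two rows coincide with probability bounded away from zero. Thus the summability of $\phi$ cannot be replaced by $\phi(k)=O(1/k)$. In that case part (2) still shows that, with high probability, only $o(n)$ rows take part in dependencies.}
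\end{remark}

\begin{remark}{\rm
Our bound is uniform over all distributions, but it decays slowly. For independent entries the results quoted above give far better probabilities. Under Assumption \ref{asm} alone, $\omega(m)$ cannot be replaced by $o(m^{-1/2})$. Indeed, let $X$ be gaussian in a fixed subspace of dimension $n/2$ with probability $1/2$, and gaussian in $\R^n$ otherwise. Then $A$ is singular with probability $1/2-o(1)$, while $A_{n-l}$ has full rank with probability $1-o(1)$ if $l/\sqrt n\to\infty$. We expect $m^{-1/2}$ to be the true rate, but we do not prove this.}
\end{remark}

The next corollary is the conclusion usually supplied by the Littlewood--Offord inequality. It needs no information about $A_{n-l}$.

\begin{corollary}{\rm (Anti-concentration)}\label{LO}
Let $X$ satisfy Assumption \ref{asm}, and let $0<\delta<1$ and $n\ge n_0(\vv,\delta)$. With probability at least $1-\delta$, either $\dim V_{n-1}<n-1$, or every translate of $V_{n-1}$ has probability at most $\delta$ under the law of $X$. In particular,
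$$
\P(\det A=a)\le2\delta\qquad\text{for every }a\ne0.
$$
\end{corollary}

To estimate singular values we use a metric form of Assumption \ref{asm}.

\begin{assumption}\label{asm2}
$X$ is a random vector in $\R^n$, and for every unit vector $u$,
$$
\E\langle X,u\rangle^2\le1,\qquad\P(|\langle X,u\rangle|\ge\vv)\ge\vv.
$$
\end{assumption}

\begin{corollary}{\rm (The smallest singular value and the distance problem)}\label{ssv}
Let $X$ satisfy Assumption \ref{asm2}, and let $l\ge1$ and $\tau,\delta\in(0,1)$. There are $c_1,c_2,n_0>0$, depending only on $\vv,l,\tau,\delta$, such that for $n\ge n_0$
\begin{equation}\label{ssv1}
\P\Big(\frac{c_1}{\sqrt n}\le s_n(A)\le\frac{c_2}{\sqrt n}\Big)\ge\P\Big(s_{n-l}(A_{n-l})\ge\frac{\tau}{\sqrt n}\Big)-\delta
\end{equation}
and
\begin{equation}\label{ssv2}
\P\big(\dist(X_n,V_{n-1})\le c_1\big)\le\sum_{k>l}\ \sup_{\codim V=k}\P\big(\dist(X,V)<\tau\big)+\delta.
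\end{equation}
\end{corollary}

Since $s_n(A)\le s_{n-l}(A_{n-l})$, inequality \eqref{ssv1} gives a necessary and sufficient condition. Under Assumption \ref{asm2}, $s_n(A)$ is of order $n^{-1/2}$ in probability if and only if $\sqrt n\,s_{n-l}(A_{n-l})$ is bounded below in probability for some fixed $l$.

Finally, there is a dual statement in which rows are added. It makes no assumption on $X$, so it also applies to sparse rows.

\begin{corollary}{\rm (Arbitrary distributions)}\label{tall}
Let $X$ be any random vector in $\C^n$, and let $0<\vv\le1$, $n\ge6$ and $1\le l\le n/2$. Let $\mathcal S$ be the event that some set of at most $\vv n$ rows of $A_{2n}$ is linearly dependent. Then
$$
\P(A\text{ is singular})\le\P(\rank A_{n+l}<n)+\P(\mathcal S)+Cl\,\omega(n/2).
$$
\end{corollary}

Section 2 collects the tools. Theorem \ref{main} is proved in Section 3 and the corollaries in Section 4. The appendix proves a scaling result stated in Section 2.

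\section{Notation and Preliminaries}

The letters $C,c$ stand for positive absolute constants, not necessarily the same at each occurrence. All vector spaces are finite dimensional. For a finite family of vectors $(v_e)_{e\in E}$ and a set $B\subset E$, we use the following conventions.
\begin{itemize}
\item $\langle B\rangle:=\spn(v_e)_{e\in B}$.
\item $\rho(B):=\dim\langle B\rangle$ is the rank function of the family.
\item $B$ is called independent if $\rho(B)=|B|$.
\end{itemize}

\subsection{Lifting and duality}
We recall two standard constructions; see \cite{Oxley}.

\begin{proposition}\label{matroid}
Let $\rho$ be the rank function of a finite family of complex vectors indexed by $E$. Each of the following is also the rank function of such a family:
\begin{enumerate}
\item $B\mapsto\min(|B|,\rho(B)+h)$, for any integer $h\ge0$;
\item $\rho^*(B):=|B|-\rho(E)+\rho(E\setminus B)$.
\end{enumerate}
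\end{proposition}

For (1), append $h$ generic coordinates to each vector. For (2), which is Gale duality, restrict the coordinate functionals of $\C^E$ to the space of linear relations among the $v_e$.

\subsection{Anti-concentration of the rank}
The next estimate is valid over every field.

\begin{lemma}\label{poisson}
Let $Y_1,Y_2,\dots$ be i.i.d.\ random vectors with finite support, and let $F=\spn(Y_1,\dots,Y_j)$. For every integer $h\ge1$,
$$
\P(\dim F=j-h,\ Y_{j+1}\notin F)\le(2\pi h)^{-1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $r=j-h\ge0$. Split the event according to the flag $\{0\}=F_0\subsetneq\dots\subsetneq F_{r+1}$ of successive spans, and put $p_a=\P(Y_1\in F_a)$. Its probability equals
$$
\sum_{\text{flags}}\Big(\prod_{a=0}^r\frac{p_{a+1}-p_a}{1-p_a}\Big)\P(G_0+\dots+G_r=h),
$$
where the $G_a$ are independent and $\P(G_a=g)=(1-p_a)p_a^g$ for $g\ge0$. The products are the probabilities of the flags, so their sum is at most $1$. A geometric variable is a Poisson variable with an exponentially distributed mean. Hence the law of $G_0+\dots+G_r$ is a mixture of Poisson laws. Each of these gives $h$ probability at most $e^{-h}h^h/h!\le(2\pi h)^{-1/2}$.
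\end{proof}

\subsection{A Sylvester--Gallai theorem}
The fractional Sylvester--Gallai theorem \cite{BDWY,DSW} bounds the dimension of a complex point set in which many pairs belong to collinear triples. Dvir and Hu \cite{DH} extended it to subspaces, by a change of basis that goes back to Barthe \cite{Barthe} and Forster \cite{Forster}. We need a weighted variant, which we prove by their method. The change of basis takes the following form, proved in the appendix.

\begin{proposition}\label{scaling}
Let $(Y_a)$ be finitely many subspaces of a complex vector space $V$, and let $p_a>0$. There are a subspace $U$ with $\dim U\le\sum_ap_a\dim Y_a$ and an inner product on $V/U$ such that $\sum_ap_aP_a\preceq I$. Here $P_a$ is the orthogonal projection onto the image of $Y_a$ in $V/U$.
\end{proposition}

\begin{lemma}\label{SG}
Let $\Omega$ be a finite set. For $e\in\Omega$, let $u_e$ be a vector and $Y_e$ a subspace of dimension at most $D$ in a complex vector space. Suppose that $\kappa:\Omega^3\to[0,\infty)$ satisfies the following.
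\begin{enumerate}
\item The sum of $\kappa$ over any one variable, with the other two fixed, is at most $1$.
\item If $\kappa(i,z,x)>0$, then $u_x\in Y_i+\C u_z$.
\end{enumerate}
Put $\|\kappa\|=|\Omega|^{-2}\sum\kappa(i,z,x)$. Then for every $\Lambda>0$, some subspace of dimension at most $\Lambda(D+1)$ contains $u_e$ for at least a fraction $\|\kappa\|-12/\Lambda$ of all $e\in\Omega$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{scaling} to all the spaces $Y_e$ and $\C u_e$, each with weight $\Lambda/|\Omega|$. This gives a subspace $U$ with $\dim U\le\Lambda(D+1)$. Let $P_e$ and $Q_e$ be the projections onto the images of $Y_e$ and $\C u_e$. Their averages over $e$ are at most $I/\Lambda$, and $\tr Q_e\le1$. So the averages of $\tr P_eQ_f$ and $\tr Q_eQ_f$ over $(e,f)\in\Omega^2$ are at most $1/\Lambda$. By Markov's inequality and (1), the triples with
$$
\max(\tr P_iQ_z,\ \tr P_iQ_x,\ \tr Q_zQ_x)\ge1/4
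$$
contribute at most $12/\Lambda$ to $\|\kappa\|$.

For any other triple, unit vectors taken from the images of $Y_i$, $\C u_z$ and $\C u_x$ have pairwise inner products of modulus less than $1/2$. Their Gram matrix is strictly diagonally dominant, so the sum of the three images is direct. If $\kappa(i,z,x)>0$, then (2) forces $u_x\in U$. By (1), the triples with $u_x\in U$ contribute at most $|\{e:u_e\in U\}|/|\Omega|$ to $\|\kappa\|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with an outline. Duality turns Assumption \ref{asm} into the statement that a certain family of vectors has no short linear relations. We must show that the span of a random subfamily is unlikely to have a given dimension and to contain a fraction of the remaining vectors that is far from both $0$ and $1$.

Suppose that this does happen with substantial probability. Stop a few steps early, and pass to the quotient by the vectors chosen so far. In Steps 1 and 2 we show that a positive fraction of the remaining vectors is then covered by boundedly many subspaces of bounded dimension. We call the resulting classes of vectors cells.

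In Step 3 we put back one of the chosen vectors, say $x$. Since all relations are long, $x$ is often needed to hold a cell together, and then the cell splits. Two of its pieces form a dependent triple with $x$. In Step 4 we apply Lemma \ref{SG} to these triples. It produces a single subspace of small dimension that contains many vectors, and we show that such a subspace is unlikely to exist.

Theorems of Sylvester--Gallai and Beck type were used in \cite{GK,CGK} to study the flats of fixed rank in complex matroids. Here the rank is unbounded and the subspace is spanned by a random sample.

\begin{proof}[Proof of Theorem \ref{main}]
We deduce the theorem from a statement about a fixed family of vectors.

\medskip
{\bf Claim.} {\it Let $(v_e)_{e\in E}$ be a family of $N$ complex vectors, let $0<\vv\le1$, and let $M=\min(m,N-m)\ge3$. Suppose that every subset of $E$ with at most $\vv m$ elements is independent. Let $e_1,\dots,e_N$ be a uniformly random ordering of $E$, and put $B_t=\{e_1,\dots,e_t\}$. Then for every $r$,}
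\begin{equation}\label{claim}
\P\big(\rho(B_m)=r,\ v_{e_{m+1}}\in\langle B_m\rangle,\ v_{e_{m+2}}\notin\langle B_m\rangle\big)\le\frac{C\vv^{-1/2}}{(\log\log M)^{1/76}}.
\end{equation}

Fix $n,m,r$ as in the theorem, and let
$$
\mathcal E=\{\dim V_m=r,\ X_{m+1}\in V_m,\ X_{m+2}\notin V_m\}.
$$
Since $r<n$, the probability in the theorem is at most $\P(\mathcal E)/\vv$.

Let $\mathcal G_N$ be the event that every proper subspace misses more than $\vv N/2$ of the vectors $X_1,\dots,X_N$. It suffices to check this for the subspaces spanned by fewer than $n$ of these vectors. There are at most $(N+1)^n$ choices of the spanning indices. Conditioning on the spanning vectors and using Hoeffding's inequality, we get $\P(\mathcal G_N)\to1$ as $N\to\infty$.

On $\mathcal G_N$, consider the dual of the family $(X_e)_{e\le N}$, given by Proposition \ref{matroid}(2). Every set of at most $\vv N/2$ indices is independent in the dual family, because the $X_e$ outside this set span $\C^n$. Put $F=\{m+3,\dots,N\}$. On $\mathcal E\cap\mathcal G_N$ we have $\rho^*(F)=|F|-n+r+1$, and
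$$
\rho^*(F\cup\{m+2\})=\rho^*(F),\qquad\rho^*(F\cup\{m+1\})=\rho^*(F)+1.
$$
The samples are exchangeable and $\mathcal G_N$ is a symmetric event, so we may regard their order as uniformly random. Apply the claim to the dual family, with $N-m-2$ in place of $m$ and $\vv/2$ in place of $\vv$. For large $N$ we have $M=m+2$, and therefore
$$
\P(\mathcal E\cap\mathcal G_N)\le C\vv^{-1/2}(\log\log m)^{-1/76}.
$$
Letting $N\to\infty$ proves the theorem with $c=1/76$.
\end{proof}

\begin{proof}[Proof of the claim]
We may assume that $r=m$. Indeed, the lifting in Proposition \ref{matroid}(1) with $h=m-r$ preserves the hypothesis, and the event in \eqref{claim} implies the same event for the lifted family with $r=m$.

Let $\delta>0$ be the probability in \eqref{claim}. With a large absolute constant $C_0$, set
$$
D=\lceil4/\delta^2\rceil,\qquad\gamma=\frac{\vv}{8D},\qquad q=\lceil C_0\gamma^{-19}\rceil,\qquad J=q^2,\qquad\eta=\frac2q.
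$$
We shall obtain a contradiction from the inequality
\begin{equation}\label{big}
M\ge q\cdot2^{4^J\lceil4J/\delta\rceil}.
\end{equation}
It then follows that $\log\log M\le Cq^2\le C(\vv\delta^2)^{-38}$, which is the claim. Note that \eqref{big} implies $(J+1)^2/M\le\delta/20$ and $\vv m\ge2(D+1)$.

\medskip
{\bf Step 1. Optimal coverings.}

Let $F\subsetneq E$. A \emph{flat over $F$} is a subspace $W\supset\langle F\rangle$, and its \emph{height} is $\hgt_FW=\dim W-\rho(F)$. A \emph{covering over $F$} assigns to each $e\in E\setminus F$ a flat $W(e)$ over $F$ that contains $v_e$. Its \emph{size} is the number of distinct flats used. Its \emph{cost} is the average of $\min(\hgt_FW(e),D+2)$ over $e\in E\setminus F$. The \emph{trivial covering} uses only the ambient space.

Let $g(F,T)$ be the least cost of a covering of size at most $T$. It is non-increasing in $T$. Adding $\C v_{e_{t+1}}$ to the flats of a covering over $B_t$ gives a covering over $B_{t+1}$ and increases no height. Given $B_t$, the index $e_{t+2}$ is uniform in $E\setminus B_t$. Hence $\E g(B_{t+1},T)\le\E g(B_t,T)$.

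\medskip
{\bf Step 1.1. Choice of the time.}

Let $T_{m-J}=2^{\lceil4J/\delta\rceil}$ and $T_{t+1}=T_t^4$. Let $\pi_t$ be the probability that $B_t$ is independent. The differences
$$
\E g(B_t,T_t)-\E g(B_{t+1},T_{t+1})\qquad\text{and}\qquad\pi_t-\pi_{t+q}
$$
are non-negative, and their total over $m-J\le t<m$ is at most $D+2+q\le2q$. Fix $t$ in this range for which both are at most $\eta$, and write
$$
T=T_t,\qquad B=B_t,\qquad x=e_{t+1},\qquad B'=B\cup\{x\},\qquad i=e_{t+2}.
$$
By \eqref{big}, $T/M\le1/q$. By monotonicity, the four numbers
\begin{equation}\label{four}
\E g(B,T),\quad\E g(B,T^4),\quad\E g(B',T),\quad\E g(B',T^4)
\end{equation}
differ from each other by at most $\eta$.

For every $F$, fix a covering $W_F$ of size at most $T$ and cost $g(F,T)$. It depends only on the set $F$, and not on an ordering of it. Put
$$
d_F(e)=\min(\hgt_FW_F(e),D+2),\qquad\mathcal C_F(e)=\{z\notin F:W_F(z)=W_F(e)\}.
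$$
We call $\mathcal C_F(e)$ the \emph{cell} of $e$.

\medskip
{\bf Step 1.2. An optimal covering can hardly be refined.}

Let $(F,e)$ be either $(B,x)$ or $(B',i)$. Let $\mathcal U$ be a family, determined by $F$, of at most $T^2$ flats over $F$ of height at most $D+1$. Then
\begin{equation}\label{refine}
\P\big(\text{there is }U\in\mathcal U\text{ with }v_e\in U\text{ and }W_F(e)\not\subset U\big)\le\eta.
\end{equation}
Indeed, for each index $e$ with this property, replace $W_F(e)$ by $W_F(e)\cap U$. This lowers its truncated height by at least $1$. The new covering has size at most $T(T^2+1)\le T^4$, so \eqref{refine} follows from \eqref{four}.

\medskip
{\bf Step 1.3. A single flat of small height contains few vectors.}

For independent $B$, let $\psi_h(B)$ be the largest fraction of indices $e\notin B$ whose vectors lie in one flat over $B$ of height at most $h$. For dependent $B$, put $\psi_h(B)=0$.

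Given an independent $B$, choose an extremal flat. The expected number of the next $q$ vectors that lie in it is $q\psi_h(B)$. This number is at most $h$ if $B_{t+q}$ is independent, and it is always at most $q$. Since $\pi_t-\pi_{t+q}\le\eta$, we get
\begin{equation}\label{light}
\E\psi_h(B)\le\frac{h+2}{q}\qquad\text{for all }h\ge0.
\end{equation}

\medskip
{\bf Step 2. Many cells have small height.}

We show that
\begin{equation}\label{tight}
\P\big(B'\text{ is independent},\ d_{B'}(i)\le D\big)\ge\delta/2-\eta.
\end{equation}

Condition on an independent set $B'$. We build a covering $W$ over $B'$, starting from the trivial one. Suppose that there is a flat $H$ of height less than $J$ such that more than a fraction $\delta/4$ of the indices $e\notin B'$ satisfy
\begin{equation}\label{greedy}
v_e\in H,\qquad W(e)\not\subset H.
\end{equation}
Then replace $W(e)$ by $W(e)\cap H$ for all these $e$, and repeat. One such operation at most doubles the size, and it lowers the average of $\min(\hgt_{B'}W(e),J)$ by more than $\delta/4$. So the process ends with a covering of size at most $T$, for which no such $H$ exists.

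Let $j=m-t-1$, so that $0\le j<J$. Replace the $j+2$ indices $e_{t+2},\dots,e_{m+2}$ by independent uniform indices $y_1,\dots,y_j,y,y'$ in $E\setminus B'$. This changes probabilities by at most $(J+1)^2/M\le\delta/20$. Put $H=\langle B'\cup\{y_1,\dots,y_j\}\rangle$. The event in \eqref{claim} becomes
$$
\hgt_{B'}H=j,\qquad v_y\in H,\qquad v_{y'}\notin H.
$$

The part of this event on which $W(y)\not\subset H$ has probability at most $\delta/4$, since $y$ then satisfies \eqref{greedy}. Next, fix $y$ with $h=\hgt_{B'}W(y)>D$, and consider the part on which $W(y)\subset H$. Modulo $W(y)$, the vectors $v_{y_1},\dots,v_{y_j}$ span a space of dimension $j-h$ that does not contain $v_{y'}$. By Lemma \ref{poisson}, this has probability at most $(2\pi D)^{-1/2}\le\delta/5$.

Averaging over $B'$, we obtain
$$
\P\big(B'\text{ is independent},\ \hgt_{B'}W(i)\le D\big)\ge\delta-\frac\delta{20}-\frac\delta4-\frac\delta5=\frac\delta2.
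$$
Now apply \eqref{refine} to the flats of $W$ that have height at most $D$. This gives \eqref{tight}.

\medskip
{\bf Step 3. Splitting of the cells.}

For $e\notin B'$ we abbreviate
$$
d(e)=d_{B'}(e),\qquad L(e)=W_{B'}(e),\qquad S(e)=\mathcal C_{B'}(e).
$$

{\bf Step 3.1. Exceptional events.}

We use three properties of indices.
\begin{itemize}
\item An index $e\notin B'$ is \emph{stable} if $d_B(e)=d(e)$ and, in the case $d(e)\le D$, also $L(e)=W_B(e)+\C v_x$.
\item An index $e\notin B'$ with $d(e)\le D$ is \emph{diffuse} if $|S(e)|\ge4D$ and every flat $U\subsetneq L(e)$ over $B'$ contains $v_z$ for at most $|S(e)|/(4D)$ indices $z\in S(e)$. Indices with $d(e)>D$ are also called diffuse. This property depends only on $B'$ and $e$.
\item An index $e\notin B$ is \emph{minimal} if $W_B(e)\subset U$ whenever $v_e\in U$, $\hgt_BU\le D+1$, and $U$ is the sum of two, possibly equal, flats of the covering $W_B$. This property depends only on $B$ and $e$.
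\end{itemize}

By \eqref{refine}, $x$ fails to be minimal with probability at most $\eta$.

To estimate the probability that $i$ is unstable, consider the covering $e\mapsto L(e)\cap(W_B(e)+\C v_x)$ over $B'$. Its size is at most $T^2$, and its truncated height $d_0$ satisfies $d_0\le\min(d_B,d)$. By \eqref{four}, each of $d_B(i)-d_0(i)$ and $d(i)-d_0(i)$ has expectation at most $\eta$. If both vanish, then $i$ is stable. So $i$ is unstable with probability at most $2\eta$.

The cells over $B'$ with fewer than $4D$ elements contain $i$ with probability at most $4DT/M\le4D/q$. In each other cell that is not diffuse, choose a flat $U$ that violates the definition. It contains at least a fraction $1/(4D)$ of that cell. Applying \eqref{refine} to the chosen flats, we see that $i$ fails to be diffuse with probability at most $4D/q+4D\eta$.

Call $e\notin B'$ \emph{typical} if the following conditions hold.
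\begin{enumerate}
\item[(a)] $e$ is stable and diffuse, and $x$ is minimal.
\item[(b)] The unstable indices form less than a fraction $\gamma$ of $S(e)$, and less than half of $\mathcal C_B(e)\setminus\{x\}$.
\item[(c)] If $B$ is independent and $d_B(x)\le D+1$, then $v_e\notin W_B(x)$.
\end{enumerate}
The sets $S(e)$ partition $E\setminus B'$, and so do the sets $\mathcal C_B(e)\setminus\{x\}$. By Markov's inequality, (b) fails for $i$ with probability at most $2\eta/\gamma+4\eta$. By \eqref{light}, (c) fails for $i$ with probability at most $(D+3)/q$. Altogether,
\begin{equation}\label{typical}
p:=\P(i\text{ is not typical})\le\frac{C}{\gamma q}.
\end{equation}

\medskip
{\bf Step 3.2. A diffuse cell often splits.}

If $d_B(e)=d(e)$, let $\sigma(e)$ be the fraction of $z\in S(e)$ with $v_z\notin W_B(e)$. Otherwise put $\sigma(e)=1$. Fix an independent set $B'$ and a diffuse index $e\notin B'$ with $d=d(e)\le D$. Let $x$ be uniform in $B'$, and let $B=B'\setminus\{x\}$. We prove that
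\begin{equation}\label{split}
\P_x\big(\sigma(e)\ge\gamma\big)\ge\gamma.
\end{equation}

Choose $z_1,\dots,z_d$ uniformly in $S(e)$, independently of each other and of $x$. Since $e$ is diffuse, with probability at least $1/2$ they all differ from $e$ and $B'\cup\{z_1,\dots,z_d\}$ indexes a basis of $L(e)$. In that case expand $v_e$ in this basis. By hypothesis, the resulting relation involves more than $\vv m$ indices. At least $\vv m-D-1\ge\vv|B'|/2$ of them belong to $B'$.

So with probability at least $\vv/4$ we obtain such a basis and $v_x$ has a non-zero coefficient. Then $v_e,v_{z_1},\dots,v_{z_d}$ are independent modulo $\langle B\rangle$, and no flat of height $d$ over $B$ contains them all. Hence either $d_B(e)\ne d$, or some $v_{z_a}$ lies outside $W_B(e)$. Given $x$, the probability of this alternative is at most $D\sigma(e)$. Therefore $\E_x\sigma(e)\ge\vv/(4D)=2\gamma$, and \eqref{split} follows.

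\medskip
{\bf Step 3.3. The position of $x$.}

Suppose that $B'$ is independent, $e$ is typical and $d(e)\le D$. By stability, $W_B(e)$ is a hyperplane of $L(e)$, and every stable element of $\mathcal C_B(e)\setminus\{x\}$ belongs to $S(e)$. By (b),
\begin{equation}\label{sizes}
|\mathcal C_B(e)|\le2|S(e)|+1\le3|S(e)|.
\end{equation}

Suppose also that $\sigma(e)\ge\gamma$. By (b) there is a stable $z\in S(e)$ with $v_z\notin W_B(e)$. Then $L(e)=W_B(e)+W_B(z)$. This flat contains $v_x$ and has height $d(e)+1\le D+1$ over $B$. Since $x$ is minimal, $W_B(x)\subset L(e)$. By (c) the inclusion is strict. Thus
\begin{equation}\label{position}
W_B(x)\subsetneq L(e),\qquad d_B(x)\le d(e).
\end{equation}

\medskip
{\bf Step 3.4. Comparison with the cell of $x$.}

For condition (1) of Lemma \ref{SG}, we need the cell that splits to be not much smaller than the cell of $x$. We arrange this by taking the best of several samples.

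Say that $e$ \emph{precedes} $e'$ over $F$ if $d_F(e)<d_F(e')$, or if $d_F(e)=d_F(e')$ and $|\mathcal C_F(e)|>|\mathcal C_F(e')|$. Let $k=\lceil\gamma^{-2}\rceil$, and put $i_a=e_{t+1+a}$ for $1\le a\le k$. Let $i^*$ be the first of these indices that is not preceded over $B'$ by any of the others. By \eqref{tight} and \eqref{typical},
$$
\P\big(B'\text{ is independent},\ d(i^*)\le D,\ i^*\text{ is diffuse}\big)\ge\delta/2-\eta-kp.
$$

This event and the index $i^*$ are determined by $B',i_1,\dots,i_k$. Given these data, $x$ is uniform in $B'$, so \eqref{split} applies to $i^*$. Given $B$, the indices $x,i_1,\dots,i_k$ are exchangeable. So $x$ precedes all the $i_a$ over $B$ with probability at most $1/(k+1)\le\gamma^2$. Since $\delta\ge32\gamma$ and $\eta+kp\le\gamma^2$, we have
$$
\gamma(\delta/2-\eta-kp)-kp-\gamma^2\ge2\gamma^2.
$$
Hence, with probability at least $2\gamma^2$, all of the following hold: $B'$ is independent, $d(i^*)\le D$, $\sigma(i^*)\ge\gamma$, all the $i_a$ are typical, and there is $a$ such that $x$ does not precede $i_a$ over $B$.

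On this event, stability and \eqref{position} give
$$
d_B(x)\ge d_B(i_a)=d(i_a)\ge d(i^*)\ge d_B(x).
$$
So these numbers are all equal. It follows that $W_B(x)$ is a hyperplane of $L(i^*)$. By the choice of $a$ and $i^*$ and by \eqref{sizes},
$$
|\mathcal C_B(x)|\le|\mathcal C_B(i_a)|\le3|S(i_a)|\le3|S(i^*)|.
$$

Each triple $(B,x,i_a)$ is distributed as $(B,x,i)$. Therefore, with probability at least $2\gamma^2/k\ge\gamma^4$,
\begin{equation}\label{almostgood}
\begin{gathered}
B'\text{ is independent},\quad i\text{ is typical},\quad d(i)\le D,\quad\sigma(i)\ge\gamma,\\
W_B(x)\text{ is a hyperplane of }L(i),\quad|\mathcal C_B(x)|\le3|S(i)|.
\end{gathered}
\end{equation}

\medskip
{\bf Conclusion of Step 3.}

Let $O(i)$ be the set of $z\notin B'$ with $v_z\in L(i)\setminus W_B(x)$. Two distinct subspaces that contain $W_B(x)$ as a hyperplane intersect exactly in $W_B(x)$. So, for fixed $B$ and $x$, the sets $O(i)$ belonging to such cells are pairwise disjoint. Consequently,
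$$
\P\big(W_B(x)\text{ is a hyperplane of }L(i),\ |O(i)|>2\gamma^{-4}|S(i)|\big)\le\gamma^4/2.
$$
Call the pair $(x,i)$ \emph{good for $B$} if \eqref{almostgood} holds and $|O(i)|\le2\gamma^{-4}|S(i)|$. We have proved that
\begin{equation}\label{good}
\P\big((x,i)\text{ is good for }B\big)\ge\gamma^4/2.
\end{equation}

For a flat $U$ over $B$, let $\nu(U)$ be the number of minimal indices $e\notin B$ for which $W_B(e)$ is a hyperplane of $U$. This number depends only on $B$ and $U$. For a good pair,
\begin{equation}\label{nu}
\nu(L(i))\le|O(i)|+|\mathcal C_B(x)|\le3\gamma^{-4}|S(i)|.
\end{equation}
Indeed, if $e$ is counted on the left and $e\notin O(i)$, then $v_e\in W_B(x)$. Minimality gives $W_B(e)\subset W_B(x)$. These two spaces have the same dimension, so $e\in\mathcal C_B(x)$.

\medskip
{\bf Step 4. The Sylvester--Gallai argument.}

Fix $B$, and now let $i,z,x$ range over $\Omega=E\setminus B$. Put
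$$
\kappa(i,z,x)=\frac{\gamma^4}{3\,|\mathcal C_{B\cup\{x\}}(i)|}
$$
if $(x,i)$ is good for $B$, $z\in\mathcal C_{B\cup\{x\}}(i)$ and $v_z\notin W_B(i)$. Otherwise put $\kappa(i,z,x)=0$. In particular, $\kappa=0$ when $B$ is dependent. If $\kappa(i,z,x)>0$, then
\begin{equation}\label{triple}
v_x\in W_{B\cup\{x\}}(i)=W_B(i)+\C v_z.
\end{equation}

We check condition (1) of Lemma \ref{SG}. If $x$ and one of $i,z$ are fixed, then the cell is determined and the other index must belong to it. So the sum of $\kappa$ over that index is at most $1$. If $i$ and $z$ are fixed, then by \eqref{triple} the flat $U=W_{B\cup\{x\}}(i)$ is the same for all contributing $x$. Each of these $x$ is counted by $\nu(U)$, and by \eqref{nu} it has weight at most $1/\nu(U)$. So this sum is at most $1$ as well.

Apply Lemma \ref{SG} in the quotient by $\langle B\rangle$. Let $u_e$ be the image of $v_e$. Let $Y_e$ be the image of $W_B(e)$ if $d_B(e)\le D$, and let $Y_e=\{0\}$ otherwise. Condition (2) is \eqref{triple}. We obtain
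$$
\psi_{\Lambda(D+1)}(B)\ge\|\kappa\|-12/\Lambda.
$$

Each good pair contributes at least $\gamma^5/3$ to $\sum\kappa$. There are at least $|\Omega|^2/2$ ordered pairs of distinct indices, so \eqref{good} gives $\E\|\kappa\|\ge\gamma^9/12$. Take $\Lambda=288\gamma^{-9}$. Using \eqref{light} and $D+1\le1/\gamma$, we get
$$
\frac{\gamma^9}{24}\le\E\psi_{\Lambda(D+1)}(B)\le\frac{\Lambda(D+1)+2}{q}\le\frac{290\gamma^9}{C_0}.
$$
This is a contradiction when $C_0$ is large, and the claim is proved.
\end{proof}

\begin{remark}{\rm
Characteristic zero is used only through Lemma \ref{SG}. The absence of short relations is used only in Step 3.2. We do not know whether the probability in \eqref{claim} tends to zero as $M\to\infty$ without that hypothesis.}
\end{remark}

\section{Deduction of Corollaries \ref{inv}, \ref{LO}, \ref{ssv} and \ref{tall}}

\begin{proof}[Proof of Corollary \ref{inv}]
If $A_{n-l}$ has full rank and $A$ is singular, then $\rank A_m=\rank A_{m+1}=m$ for some $m$ with $n-l\le m<n$. By Theorem \ref{main},
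\begin{equation}\label{last}
\P(\rank A_{n-l}=n-l,\ A\text{ is singular})\le l\,\omega(n/2).
\end{equation}
Also $\P(X_m\in V_{m-1})\le\phi(n-m+1)$ for $m\le n$. This proves (1).

By symmetry, the expectation in (2) equals $\P(X_n\in V_{n-1})$. The case $\dim V_{n-1}\le n-l$ contributes at most $\phi(l)$. Each of the remaining $l-1$ values of $\dim V_{n-1}$ contributes at most $\omega(n-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LO}]
Choose $l\ge2$ with $(2/\delta)(1-\vv)^{l-1}\le\delta/2$. Let $\mathcal E$ be the event that $A_{n-l}$ has full rank and some linear hyperplane containing $V_{n-l}$ has probability greater than $\delta^2/4$. Given $\mathcal E$, the last $l$ rows all lie in such a hyperplane with probability at least $(\delta^2/4)^l$. By \eqref{last},
$$
\P(\mathcal E)\le(4/\delta^2)^l\,l\,\omega(n/2)\le\delta/2
$$
when $n$ is large.

Now fix $A_{n-l}$ of full rank outside $\mathcal E$. Consider the affine hyperplanes that are invariant under translation by $V_{n-l}$ and have probability greater than $\delta$. The intersection of two of them lies in a linear hyperplane containing $V_{n-l}$, so it has probability at most $\delta^2/4$. There are fewer than $2/\delta$ of them. Otherwise $h=\lceil2/\delta\rceil$ of them would have a union of probability at least $h\delta-\binom h2\delta^2/4>1$.

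A given one of these hyperplanes is a translate of $V_{n-1}$ only if $X_{n-l+1},\dots,X_{n-1}$ all lie in the parallel linear hyperplane. This has probability at most $(1-\vv)^{l-1}$, and a union bound proves the first assertion. For the second, $\det A=a\ne0$ requires that $\dim V_{n-1}=n-1$ and that $X_n$ lie in a translate of $V_{n-1}$ determined by $A_{n-1}$ and $a$.
\end{proof}

For Corollary \ref{ssv} we first turn \eqref{last} into a statement about the distances $\Delta_m=\dist(X_m,V_{m-1})$. This is possible because \eqref{last} is uniform over all distributions.

\begin{lemma}\label{compact}
Let $X$ satisfy Assumption \ref{asm2}, and let $k\ge1$ and $\delta>0$. There is an integer $K=K(\vv,k,\delta)>k$ with the following property. For every $\tau>0$ there is $\theta=\theta(\vv,k,\delta,\tau)>0$ such that, for all $n\ge K$,
$$
\P\Big(\rank A_{n-K}=n-K,\ \min_{n-K<m\le n-k}\Delta_m\ge\tau,\ \min_{n-k<m\le n}\Delta_m\le\theta\Big)\le\delta.
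$$
\end{lemma}

\begin{proof}
Choose $K\ge\max(6,2k)$ with $k\,\omega(K/2)<\delta$. Condition on $A_{n-K}$ and project the remaining rows onto $V_{n-K}^\perp$. This preserves their distances $\Delta_m$ and Assumption \ref{asm2}. So we may assume that $n=K$.

The laws on $\R^K$ that satisfy Assumption \ref{asm2} form a tight set, which is weakly closed by the portmanteau theorem. Hence this set is compact. Each such law satisfies Assumption \ref{asm}, because a complex hyperplane meets $\R^K$ in a proper subspace.

Let $\mathcal F_\theta\subset(\R^K)^K$ be the event in the lemma. It is closed, since $\Delta_m$ is continuous wherever $\Delta_1,\dots,\Delta_{m-1}$ are positive. Suppose that the lemma fails. Then there are laws $\mu_j\to\mu$ in our compact set and numbers $\theta_j\to0$ with $\mu_j^{\otimes K}(\mathcal F_{\theta_j})>\delta$. It follows that $\mu^{\otimes K}(\mathcal F_\theta)\ge\delta$ for every $\theta>0$, and hence $\mu^{\otimes K}(\mathcal F_0)\ge\delta$. This contradicts \eqref{last}.
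\end{proof}

\begin{proof}[Proof of Corollary \ref{ssv}]
The sum in \eqref{ssv2} bounds the probability that $\Delta_m<\tau$ for some $m\le n-l$. So \eqref{ssv2} follows from Lemma \ref{compact} with $k=l$.

For \eqref{ssv1} we use the biorthogonal system of the rows, as in \cite{RVupper,Wei}. When $A_m$ has rank $m$, let $Z_m=(A_mA_m^T)^{-1}A_m$. The rows of $Z_m$ are biorthogonal to $X_1,\dots,X_m$ in $V_m$, so
\begin{equation}\label{negative}
h_m:=\|Z_m\|_{\rm HS}^2=\tr(A_mA_m^T)^{-1}=\sum_{a\le m}\dist\big(X_a,\spn(X_b)_{b\le m,\,b\ne a}\big)^{-2}.
\end{equation}
The vector $w_m=Z_{m-1}X_m$ lists the coefficients of the projection of $X_m$ onto $V_{m-1}$. Thus $\|A_m^T(-w_m,1)\|_2=\Delta_m$. This identity and the block inversion formula give
\begin{equation}\label{recursion}
s_m(A_m)\le\frac{\Delta_m}{\|w_m\|_2},\qquad h_m=h_{m-1}+\frac{1+\|w_m\|_2^2}{\Delta_m^2}.
\end{equation}

Given $A_{m-1}$ of full rank, Assumption \ref{asm2} implies
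\begin{equation}\label{moments}
\E\Delta_m^2\le n-m+1,\quad\E\|w_m\|_2^2\le h_{m-1},\quad\P\Big(\|w_m\|_2^2\ge\frac{\vv^3}2h_{m-1}\Big)\ge\frac\vv2.
\end{equation}
For the last inequality, apply the small ball condition to each row of $Z_{m-1}$. This gives $\|w_m\|_2^2\ge\vv^2h_{m-1}\xi$, where $\xi$ is a weighted average of indicators with $\E\xi\ge\vv$. Hence $\P(\xi\ge\vv/2)\ge\vv/2$.

Choose $k>l$ with $(1-\vv/2)^{k-l}\le\delta$, and let $n\ge2k$. We work on the event $s_{n-l}(A_{n-l})\ge\tau/\sqrt n$, and we discard from it six events of probability at most $\delta$ each.

By \eqref{moments}, after discarding two events, there is $m$ with $n-k<m\le n-l$ such that $\|w_m\|_2^2\ge\vv^3h_{n-k}/2$ and $\Delta_m^2\le k^2/\delta$. Since $s_m(A_m)$ is non-increasing in $m$, \eqref{recursion} gives
\begin{equation}\label{upper}
s_n(A)^2\le s_{n-l}(A_{n-l})^2\le\frac{K_1}{h_{n-k}},\qquad K_1=\frac{2k^2}{\delta\vv^3}.
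\end{equation}
On the event that $A_{n-k}$ has full rank, each distance in \eqref{negative} with $m=n-k$ is a distance to a subspace of codimension $k+1$. After discarding a third event, the average of their squares is at most $(k+1)/\delta$. Then $h_{n-k}\ge\delta(n-k)/(k+1)$, and \eqref{upper} gives the upper bound on $s_n(A)$.

For the lower bound, \eqref{upper} shows that the event
$$
\mathcal H=\{\rank A_{n-k}=n-k,\ h_{n-k}\le K_2n\},\qquad K_2=K_1/\tau^2,
$$
occurs. This event is symmetric in the first $n-k$ rows, and $\Delta_m$ is at least the $m$th distance in \eqref{negative}. So $\E(\Delta_m^{-2};\mathcal H)\le2K_2$ for $m\le n-k$. Let $K$ be given by Lemma \ref{compact}, and put $\tau'=(\delta/(2KK_2))^{1/2}$. After discarding a fourth event, $\Delta_m\ge\tau'$ for $n-K<m\le n-k$.

Apply Lemma \ref{compact} with $\tau'$. After discarding a fifth event, $\Delta_m>\theta$ for all $m>n-k$. By \eqref{moments}, after discarding a sixth, $\|w_m\|_2^2\le kh_{m-1}/\delta$ for these $m$. Now \eqref{recursion} yields
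$$
s_n(A)^{-2}\le h_n\le\Big(1+\frac{k}{\delta\theta^2}\Big)^k(1+K_2n).
$$
Replacing $\delta$ by $\delta/6$ proves \eqref{ssv1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tall}]
Suppose that $A$ is singular, $\rank A_{n+l}=n$, and $\mathcal S$ does not occur. Then for some $t$ with $n\le t<n+l$, the event
$$
\mathcal E_t=\mathcal S^c\cap\{\dim V_t=n-1,\ X_{t+1}\notin V_t\}
$$
occurs. On $\mathcal E_t$ the first $t$ rows satisfy a linear relation, and it involves more than $\vv n\ge\vv t/2$ of them. The event is symmetric in these rows, so
$$
\frac\vv2\,\P(\mathcal E_t)\le\P\big(\mathcal S^c,\ \dim V_{t-1}=n-1,\ X_t\in V_{t-1},\ X_{t+1}\notin V_{t-1}\big).
$$
Apply the claim of Section 3 to the family $X_1,\dots,X_{2n}$, with $m=t-1$ and with $\vv/2$ in place of $\vv$. Here $M\ge n/2$, so $\P(\mathcal E_t)\le C\omega(n/2)$. Summing over $t$ completes the proof.
\end{proof}

\appendix
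\section{Proof of Proposition \ref{scaling}}

\begin{proof}
The function $U\mapsto\sum_ap_a\dim(Y_a\cap U)-\dim U$ takes finitely many values. Among its maximizers choose $U$ of the largest dimension. Comparison with $\{0\}$ gives $\dim U\le\sum_ap_a\dim Y_a$.

For $U'\supset U$, the image of $Y_a$ meets $U'/U$ in dimension $\dim(Y_a\cap U')-\dim(Y_a\cap U)$. So after passing to $V/U$ we may assume that
\begin{equation}\label{strict}
\dim F-\sum_ap_a\dim(Y_a\cap F)>0\qquad\text{for every subspace }F\ne\{0\}.
\end{equation}
If the quotient is zero, there is nothing to prove. Otherwise identify it with $\C^N$. For Hermitian matrices $0\prec Q\preceq I$, define
$$
\Phi(Q)=\log\det Q-\sum_ap_a\log\det(Q|_{Y_a}),
$$
where $Q|_{Y_a}$ is the compression of $Q$ to $Y_a$.

We show that $\Phi$ attains its supremum. Take a sequence of matrices along which $\Phi$ tends to the supremum, with eigenvalues $\lambda_1\le\dots\le\lambda_N\le\lambda_{N+1}:=1$. Passing to a subsequence, we may assume that the corresponding orthonormal eigenbases converge to a basis $f_1,\dots,f_N$. Put
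$$
F_b=\spn(f_1,\dots,f_b),\qquad I_a=\{b:\dim(Y_a\cap F_b)>\dim(Y_a\cap F_{b-1})\}.
$$
In this basis, the last non-zero coordinate of a non-zero vector of $Y_a$ has its index in $I_a$. Hence the projection of $Y_a$ onto the coordinates in $I_a$ is an isomorphism. By continuity and the Cauchy--Binet formula, there is $\beta>0$ such that $\det(Q|_{Y_a})\ge\beta\prod_{b\in I_a}\lambda_b$ for all $a$ and all late terms $Q$ of the sequence.

Let $t_b>0$ be the left side of \eqref{strict} for $F=F_b$, and put $t_0=0$. Summation by parts gives
\begin{align*}
\Phi(Q)+\sum_ap_a\log\beta&\le\sum_{b=1}^N(t_b-t_{b-1})\log\lambda_b\\
&=\sum_{b=1}^Nt_b\log\frac{\lambda_b}{\lambda_{b+1}}\le\Big(\min_{b\ge1}t_b\Big)\log\lambda_1.
\end{align*}
Since $\Phi(I)=0$, the eigenvalue $\lambda_1$ stays away from zero along the sequence. So the supremum is attained at some positive definite $Q$.

Use $Q$ as the inner product. Let $R$ be any operator that is positive semidefinite for this inner product. For small $s\ge0$ we have $0\prec Q(I-sR)\preceq Q\preceq I$. By maximality,
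$$
0\ge\frac{d}{ds}\Big|_{s=0}\Phi\big(Q(I-sR)\big)=-\tr R+\sum_ap_a\tr(P_aR).
$$
As $R$ is arbitrary, $\sum_ap_aP_a\preceq I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLPT} R. Adamczak, O. Gu\'edon, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, Condition number of a square matrix with i.i.d.\ columns drawn from a convex body, \emph{Proc. Amer. Math. Soc.} 140 (2012), 987--998.

\bibitem{ABI} N. Alon, L. Babai and A. Itai, A fast and simple randomized parallel algorithm for the maximal independent set problem, \emph{J. Algorithms} 7 (1986), 567--583.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, Fractional Sylvester--Gallai theorems, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19213--19219.

\bibitem{Barthe} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{CGK} R. Campbell, J. Geelen and M. E. Kroeker, Average plane-size in complex-representable matroids, arXiv:2310.02826.

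\bibitem{DH} Z. Dvir and G. Hu, Sylvester--Gallai for arrangements of subspaces, arXiv:1412.0795.

\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, Improved rank bounds for design matrices and a new proof of Kelly's theorem, \emph{Forum Math. Sigma} 2 (2014), e4.

\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, Singularity of sparse random matrices: simple proofs, arXiv:2011.01291.

\bibitem{FLM} M. Fernandez V, G. V. Livshyts and S. Mui, On the smallest singular value of log-concave random matrices, arXiv:2508.17745.

\bibitem{FP} M. Fernandez V and A. R. Polavarapu, Intermediate singular values of random matrices under second-moment and anti-concentration assumptions, arXiv:2608.30722.

\bibitem{Forster} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{GK} J. Geelen and M. E. Kroeker, A Sylvester--Gallai-type theorem for complex-representable matroids, arXiv:2212.03307.

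\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete random matrices, arXiv:2609.39463.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KM} V. Koltchinskii and S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, arXiv:1312.3580.

\bibitem{Komlos} J. Koml\'os, On the determinant of $(0,1)$ matrices, \emph{Studia Sci. Math. Hungar.} 2 (1967), 7--21.

\bibitem{Nguyen} H. H. Nguyen, On the singularity of random combinatorial matrices, \emph{SIAM J. Discrete Math.} 27 (2013), 447--458.

\bibitem{Odl} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988), 124--133.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

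\bibitem{RVlower} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{RVupper} M. Rudelson and R. Vershynin, The least singular value of a random square matrix is $O(n^{-1/2})$, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 893--896.

\bibitem{RVrect} M. Rudelson and R. Vershynin, Smallest singular value of a random rectangular matrix, \emph{Comm. Pure Appl. Math.} 62 (2009), 1707--1739.

\bibitem{Tikh} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} 191 (2020), 593--634.

\bibitem{Tikh2} K. Tikhomirov, Invertibility via distance for non-centered random matrices with continuous distributions, arXiv:1707.09656.

\bibitem{Wei} F. Wei, Upper bound for intermediate singular values of random matrices, \emph{J. Math. Anal. Appl.} 445 (2017), 1530--1547.

\end{thebibliography}
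\end{document}
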